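\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,framed,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\diag}{diag}
\newcommand{\NP}{\textnormal{\textbf{NP}}}
\newcommand{\coNP}{\textnormal{\textbf{co-NP}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\wS}{\widetilde{S}}

\title{A short proof that the pseudo-Anosov and conjugacy problems are in $\NP\cap\coNP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
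Bell proved that, on a fixed marked surface, recognising pseudo-Anosov mapping classes and deciding conjugacy of mapping classes are both problems in $\NP\cap\coNP$. We give a short proof of this theorem.

The main step is an elementary count. If a pseudo-Anosov moves an ideal triangulation with $\zeta$ edges by $n$ flips, then at most $48\zeta^2n$ orbits of saddle connections span empty rectangles in its flat structure. The argument needs no train tracks, heights of algebraic numbers, quotient orbifolds or twist invariants.
\end{abstract}

\noindent\textbf{Keywords.} mapping class group; pseudo-Anosov; conjugacy; veering triangulation.

\section{Introduction}

Let $S$ be a closed, connected, oriented surface with a non-empty finite set $P$ of marked points such that $\chi(S-P)<0$. Let $X=X^{-1}$ be a finite set generating its mapping class group $\Mod(S)$, whose elements may permute $P$. Both $S$ and $X$ are fixed, and implied constants may depend on them. We write $\ell(h)$ for the length of a word $h\in X^*$ and $g\equiv h$ for equality in $\Mod(S)$. Triangulations need not be simplicial. An \emph{ideal} triangulation is one with vertex set $P$, and has $\zeta:=-3\chi(S-P)$ edges.

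\begin{problem}[The Pseudo-Anosov Problem]
Does a given word $h\in X^*$ represent a pseudo-Anosov mapping class?
\end{problem}

\begin{problem}[The Conjugacy Problem]
For given words $g,h\in X^*$, is there an $f$ with $fgf^{-1}\equiv h$?
\end{problem}

The first problem is in $\coNP$ by work of Koberda--Mangahas \cite{KM} and Bell \cite{BellRed}. The second is in $\NP$ by work of Tao \cite{Tao}. Bell \cite{Bell} proved the two complementary statements. We reprove all four.

\begin{theorem}[Bell]
\label{thm:main}
The pseudo-Anosov problem and the conjugacy problem both lie in $\NP\cap\coNP$.
\end{theorem}

Bell's verifier splits a train track until it reaches Agol's periodic splitting sequence \cite{Agol}. His proof bounds the period and the preperiod of this sequence, and controls rounding errors by height estimates. For conjugacy it also computes quotient orbifolds, partition graphs and twist invariants. The pseudo-Anosov problem has since been placed in $\mathbf{P}$ by Bell and Webb \cite{BW}, using the hyperbolicity of the curve graph and its tight geodesics; see also \cite{Baroni,MSTY}. We know of no written proof other than Bell's that the full conjugacy problem is in $\coNP$.

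We keep Bell's idea of using Agol's cycle as the invariant, and his division into Nielsen--Thurston types. There are three changes.
\begin{itemize}
\item The cycle itself is the certificate, so there is no preperiod to bound. In Section~\ref{sec:flat} we bound its length by counting rectangles.
\item Checking a cycle is a question about boundedly many real unknowns. So the certificate in Section~\ref{sec:cert} is purely combinatorial and there are no errors to estimate.
\item In Section~\ref{sec:conj} periodic classes are looked up in a finite table, and all twisting about reducing curves is compared by one equation $g^N\equiv h^N$.
\end{itemize}

The description of Agol's cycle by rectangles is due to Gu\'eritaud \cite{Gue}. Apart from the length bound, Section~\ref{sub:cycles} is known \cite{Agol,Gue,BDGGS}, and we include the proofs because they are short. The idea of comparing straightened arcs with rectangles comes from Minsky and Taylor \cite[Section~4]{MT}. A linear length bound with an unspecified constant can also be drawn from the much deeper theorem of Masur, Mosher and Schleimer that splitting sequences are quasi-geodesics \cite[Theorem~6.1]{MMS}; compare \cite{LP}. We do not use that theorem. The direct count in Section~\ref{sub:count} appears to be new.

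\subsection{Model of computation}
\label{sub:model}

Running times count bit operations. We use the following standard polynomial-time procedures.
\begin{itemize}
\item Deciding whether $g\equiv h$ \cite{Mosher}.
\item Rewriting an element of a fixed finite-index subgroup in generators of that subgroup, applying a fixed homomorphism, and choosing a preimage under a fixed surjection. Each is done letter by letter and multiplies length by at most a constant.
\item Deciding whether a Boolean combination of integer polynomial equations and inequalities has a real solution, when the degree and the number of unknowns are bounded \cite[Chapter~13]{BPR}.
\end{itemize}
Like Bell, we also rely on Tao's bound. (When $\Mod(S)$ is virtually free it is classical.)

\begin{theorem}[{\cite[Theorem~B]{Tao}}]
\label{thm:tao}
Conjugate words $g,h\in X^*$ are conjugate by a word of length $O(\ell(g)+\ell(h))$. \qed
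\end{theorem}

\section{Flat structures}
\label{sec:flat}

A \emph{flat structure} on $S$ is a Euclidean cone metric, with charts differing by maps $v\mapsto\pm v+c$, in which the cone angle $\pi$ occurs only at marked points. Let $Z$ consist of the marked points and the cone points. A mapping class is \emph{pseudo-Anosov} if it has a representative $\phi$ that is affine in some flat structure, with derivative $\pm\diag(1/\lambda,\lambda)$ where $\lambda>1$. For this section fix such a structure and map $\phi$, representing $h$.

A triangulation with vertex set $Z$ has $t=\frac23\zeta+2|Z-P|$ triangles. By Gauss--Bonnet the angles at $Z$ sum to $t\pi$, so $t\geq3|Z-P|$ and hence $t\leq2\zeta$. Thus the horizontal and vertical directions divide the angles at $Z$ into at most $4\zeta$ \emph{quadrants} in total.

A \emph{saddle connection} is a straight segment that meets $Z$ exactly in its ends. Its horizontal and vertical extents are its \emph{width} and \emph{height}. Neither is zero, since otherwise powers of $\phi$ would produce arbitrarily short saddle connections. Two saddle connections \emph{cross} if their interiors meet transversely.

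\begin{definition}
A \emph{rectangle} is an isometric immersion of an open Euclidean rectangle into $S-Z$, with horizontal and vertical sides. A saddle connection $e$ is \emph{free} if it is a diagonal of a rectangle, which we denote by $R(e)$.
\end{definition}

As no saddle connection is horizontal or vertical, the ends of $e$ are the only points of $Z$ on the boundary of $R(e)$.

Let $\wS$ be the metric completion of the universal cover of $S-P$. This space is CAT(0), so two geodesics in it that cross have no other common point. Rectangles lift to embedded convex sets, and two that overlap can be drawn together in the plane.

\begin{lemma}
\label{lem:plus}
Suppose that free saddle connections $e$ and $e'$ cross in $\wS$. Then one of $R(e)$ and $R(e')$ extends strictly further both left and right, and the other extends strictly further both up and down.
\end{lemma}

\begin{proof}
The ends of $e'$ are not ends of $e$, so they lie outside the closure of $R(e)$. Hence $e'$ passes through two sides of $R(e)$. If these were adjacent then, as $e'$ crosses $e$, their common corner would be an end of $e$ lying inside $R(e')$. So they are opposite. The same holds with $e$ and $e'$ exchanged.
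\end{proof}

\subsection{Counting free saddle connections}
\label{sub:count}

Let $G$ be a set of edges of an ideal triangulation. Lift each one to $\wS$, replace it by the geodesic with the same ends, and project back. This gives a finite union $G^*$ of saddle connections that depends only on the isotopy class of $G$, and $h(G)^*=\phi(G^*)$. The \emph{regions} of $G$ are the components of the preimage of $S-G^*$ in $\wS$. We say that $G$ \emph{fills} if it cuts $S$ into polygons with no marked points in their interiors.

\begin{lemma}
\label{lem:straight}
No two saddle connections of $G^*$ cross. If $G$ fills then no non-trivial deck transformation preserves a region of $G$.
\end{lemma}

\begin{proof}
An arbitrarily small push moves the interior of each geodesic off the marked points, giving a path homotopic to the original arc. If two geodesics cross in $\wS$ then the pushed paths have four distinct ends and cross exactly once. This is impossible for paths homotopic to disjoint arcs.

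A deck transformation that preserves a region is represented by a loop that misses $G^*$, and so misses the pushed paths. This loop has intersection number zero with every arc of $G$. As $G$ fills, it is null-homotopic in $S-P$.
\end{proof}

Now let $e$ be free. The preimage of $G^*$ in $R(e)$ consists of finitely many disjoint straight chords. Call a chord \emph{wide} if it joins interior points of the left and right sides, and \emph{tall} if it joins interior points of the top and bottom. Such chords would cross, so $G$ cannot have both kinds. We say that $e$ is \emph{level} with $G$ if it has neither.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\fill[black!12] (0,0.6)--(1.3,0)--(2.3,0)--(3,0.9)--(3,1.5)--(2.2,2)--(1.6,2)--(0,1.1)--cycle;
\draw[thin] (0,0) rectangle (3,2);
\draw[red] (0,0.6)--(1.3,0) (2.3,0)--(3,0.9) (3,1.5)--(2.2,2) (1.6,2)--(0,1.1) (0.8,2)--(0,1.6);
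\fill (0,0) circle (2pt) (3,2) circle (2pt);
\node at (1.6,1) {$K(e)$};
\begin{scope}[shift={(4.2,0)}]
\draw[thin] (0,0) rectangle (3,2);
\draw (0,0)--node[above left]{$e_i$}(3,2) node[right]{$z_i$};
\draw[blue] (0,0)--(3.4,1.05) node[right]{$e_1$};
\draw[blue] (3,2)--(1.8,-0.4) node[right]{$e_4$};
\fill (0,0) circle (2pt) (3,2) circle (2pt);
\end{scope}
\begin{scope}[shift={(9,0)}]
\draw[thin] (0,0) rectangle (3,2);
\draw (0,0.7)--(1.1,2)--(3,1.2)--(1.9,0)--cycle;
\draw (0,0.7)--node[pos=0.28,above]{$e$}(3,1.2);
\draw[dashed] (1.1,2)--(1.9,0);
\fill (0,0.7) circle (2pt) (1.1,2) circle (2pt) (3,1.2) circle (2pt) (1.9,0) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{Left: the rectangle of a level saddle connection. Middle: the crossing used in Lemma~\ref{lem:level}. Right: flipping a widest edge.}
\label{fig:rect}
\end{figure}

\begin{lemma}
\label{lem:level}
If $G$ fills then at most $48\zeta^2$ free saddle connections are level with $G$.
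\end{lemma}

\begin{proof}
For each level $e$, cut $R(e)$ along the chords and choose a component $K(e)$ whose closure contains the centre; see Figure~\ref{fig:rect}. This convex set touches all four closed sides of $R(e)$. Otherwise some side would lie strictly beyond one of the chords bounding $K(e)$. By symmetry about the centre, that chord would strictly separate this side from the opposite one, and so be wide or tall.

Each lift of $e$ carries a lift of $K(e)$, and so determines a region of $G$. \emph{Level lifts that cross determine the same region.} Indeed, let $e$ be the wider and $e'$ the taller. By Lemma~\ref{lem:plus}, a segment running through $K(e)$ from left to right meets a segment running through $K(e')$ from bottom to top.

Orient the level saddle connections. If there are more than $3(4\zeta)^2$ then four of them, $e_1,\dots,e_4$, start in the same quadrant and end in the same quadrant. Lift them to start in a single quadrant of $\wS$. Draw this as the positive quadrant, and number them by increasing slope. Let $z_i$ be the far end of the lift of $e_i$.

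For $i=2,3$, the lift of $e_1$ runs through $R(e_i)$ from its lower left corner to its right side. Some lift of $e_4$ ends at $z_i$ in the same quadrant as $e_i$. Being steeper, it runs through $R(e_i)$ from the bottom side to $z_i$, and so crosses the lift of $e_1$. Hence the two lifts of $e_4$ ending at $z_2$ and at $z_3$ determine the same region. As $z_2\neq z_3$, they differ by a non-trivial deck transformation. This contradicts Lemma~\ref{lem:straight}.
\end{proof}

\begin{theorem}
\label{thm:count}
Suppose that an ideal triangulation $\calT$ is joined to $h(\calT)$ by $n$ flips. Then the free saddle connections form at most $48\zeta^2n$ orbits under $\phi$.
\end{theorem}

\begin{proof}
Extend the path $\calT=\calT_0,\dots,\calT_n$ in both directions by $\calT_{i+n}:=h(\calT_i)$. Let $G_i$ be the set of edges shared by $\calT_i$ and $\calT_{i+1}$, which fills.

Suppose that a free $e$ is level with no $G_i$. As $G_{i-1}$ and $G_i$ both lie in $\calT_i$, it is impossible for one to have a wide chord in $R(e)$ and the other a tall one. So either every $G_i$ has a wide chord or every $G_i$ has a tall chord. However, the saddle connections of $G_{kn}^*=\phi^k(G_0^*)$ are all narrower than $e$ when $k\gg0$, and all of smaller height than $e$ when $k\ll0$. This is a contradiction.

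Therefore each orbit has a member that is level with one of $G_0,\dots,G_{n-1}$. Now apply Lemma~\ref{lem:level}.
\end{proof}

Any two ideal triangulations are joined by flips \cite{Hatcher}. So, by fixing $\calT$ and a path for each generator, we may take $n\in O(\ell(h))$.

\subsection{Cycles}
\label{sub:cycles}

A triangulation by saddle connections, with vertex set $Z$, is \emph{veering} if every triangle has sides of both positive and negative slope.

\begin{lemma}
\label{lem:veering}
Veering triangulations exist, and all of their edges are free.
\end{lemma}

\begin{proof}
The Delaunay construction with squares in place of discs cuts $S$ into polygons with vertices in $Z$, each inscribed in a square whose interior misses $Z$ \cite[Proposition~2.1]{Gue}. Adding diagonals gives a triangulation with free edges. It is veering, because a triangle whose slopes all have one sign has a vertex inside the bounding box of the opposite edge.

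Now take any veering triangulation. The upper boundary of a triangle is either one edge, or two edges meeting at the highest vertex, as otherwise its slopes would all have one sign. So along a rising vertical segment, the heights of the upper ends of the successive edges crossed never decrease. If the segment stops at a vertex then that vertex is higher still. Thus a vertical segment rising from an interior point of an edge $e$ cannot meet $Z$ below the height of the top of $e$. The same holds downwards, and these segments sweep out $R(e)$.
\end{proof}

\begin{lemma}
\label{lem:flip}
A widest edge $e$ of a veering triangulation is a diagonal of a strictly convex quadrilateral, and flipping it gives a veering triangulation. The new edge is narrower than $e$, and joins the top and bottom of a rectangle as wide as $e$.
\end{lemma}

\begin{proof}
As $e$ is widest, the other two vertices of its quadrilateral lie horizontally between the ends of $e$. They lie outside $R(e)$, so one is above it and the other below. Hence the quadrilateral has one vertex on each side of its bounding box, and the slopes of its sides alternate in sign; see Figure~\ref{fig:rect}. The box consists of the quadrilateral and half of the rectangle of each of its four sides, so its interior misses $Z$.
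\end{proof}

A sequence of veering triangulations is \emph{greedy} if each is obtained from the one before by flipping a widest edge. For $w>0$, let $\calV_w$ be the set of saddle connections of width at most $w$ that join the top and bottom of some rectangle of width greater than $w$. This set depends only on the flat structure, and $\phi(\calV_w)=\calV_{w/\lambda}$.

\begin{lemma}
\label{lem:canonical}
Suppose that a greedy sequence starts with all widths greater than $w$. If $\calU$ is its first term with all widths at most $w$, then $\calU=\calV_w$.
\end{lemma}

\begin{proof}
Each edge of $\calU$ was created by flipping an edge of width greater than $w$. So $\calU\subseteq\calV_w$ by Lemma~\ref{lem:flip}. Every saddle connection not in $\calU$ crosses an edge of $\calU$, so it remains to show that no two members $e,e'$ of $\calV_w$ cross.

Suppose that they do. Both are free, so by Lemma~\ref{lem:plus} we may assume that $e'$ stays strictly between the heights of the ends of $e$. Then $e'$ runs all the way across the rectangle that puts $e$ in $\calV_w$. So its width exceeds $w$, a contradiction.
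\end{proof}

\begin{definition}
A \emph{cycle} for $\phi$ is a greedy sequence $\calU_0,\dots,\calU_m$ with $\calU_m=\phi(\calU_0)$.
\end{definition}

\begin{proposition}
\label{prop:cycle}
There is a cycle for $\phi$ with $m\in O(\ell(h))$. For every cycle and every $w>0$, there are $i$ and $k$ such that $\calV_w=\phi^k(\calU_i)$.
\end{proposition}

\begin{proof}
Take any infinite greedy sequence. The edges it flips are free, distinct and of non-increasing width. By Theorem~\ref{thm:count}, only $O(\ell(h))$ of them have width in any one interval $(w/\lambda,w]$. In particular the widths tend to zero. So for small $w$ the sequence passes through $\calV_w$ and, $O(\ell(h))$ flips later, through $\calV_{w/\lambda}=\phi(\calV_w)$.

Any cycle extends to a bi-infinite greedy sequence by $\calU_{i+m}:=\phi(\calU_i)$. All widths tend to infinity at one end and to zero at the other. So by Lemma~\ref{lem:canonical} every $\calV_w$ appears in it.
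\end{proof}

\section{Certification}
\label{sec:cert}

Consider the triangulations of $S$ that have at most $2\zeta$ triangles and whose vertices include $P$. Up to orientation-preserving homeomorphisms of $(S,P)$ there are finitely many. Fix one \emph{model} of each kind. For each flip of a model, fix a homeomorphism carrying a model onto the result. For each combinatorial symmetry of a model that preserves $P$ and the orientation, fix a homeomorphism realising it. Finally, fix a word in $X^*$ for each of these finitely many homeomorphisms.

A word $u_0$, a model $\Theta_0$ and a list of $m$ flips now determine triangulations $\calU_i=u_i(\Theta_i)$ for $0\leq i\leq m$. Here $\Theta_i$ is a model and $u_{i+1}$ is $u_i$ followed by one of the fixed words. A \emph{pseudo-Anosov certificate} for $h$ consists of these data, a symmetry $\theta$ of $\Theta_0$, and a sign for each edge of $\Theta_0$.

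To check it, give each side of each triangle of $\calU_0$ an unknown vector in $\mathbb{R}^2$. Require that the vectors around a triangle sum to zero, and that the two vectors of an edge differ by the sign of that edge. These determine vectors and signs on every $\calU_i$. At a flip, negate the vectors of one triangle if necessary so that the two triangles are glued by a translation. The new diagonal is then a sum of two sides.

\begin{framed}
\noindent
Accept the certificate if $\Theta_m=\Theta_0$, the map $\phi:=u_m\theta u_0^{-1}$ represents $h$, and there are vectors as above and a number $\lambda>1$ such that:
\begin{enumerate}
\item Every triangle of every $\calU_i$ is positively oriented, has no horizontal or vertical side, and has slopes of both signs.
\item Each flipped edge is a widest edge of its triangulation.
\item At each unmarked vertex of $\calU_0$, at least three corners contain a vertical direction.
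\item The vectors of each triangle of $\calU_0$ are taken to those of its $\phi$--image in $\calU_m$ by $\pm\diag(1/\lambda,\lambda)$.
\end{enumerate}
\end{framed}

\begin{theorem}
\label{thm:cert}
This test takes polynomial time. If it accepts then $h$ is pseudo-Anosov and $\calU_0,\dots,\calU_m$ is a cycle for it. Every pseudo-Anosov word $h$ has an accepted certificate of length $O(\ell(h))$.
\end{theorem}

\begin{proof}
There are at most $12\zeta+1$ real unknowns. Every vector is linear in them, with integer coefficients of $O(m)$ bits. So the numbered conditions involve $O(m)$ polynomials of degree at most two, and Section~\ref{sub:model} applies.

Suppose that the test accepts. Gluing the Euclidean triangles of $\calU_0$ gives a flat structure. By (3) each unmarked vertex has angle at least $3\pi$, so the vertex set is exactly $Z$. By (1) and (2) the $\calU_i$ form a greedy sequence in this structure. By (4), making $\phi$ affine on each triangle gives a pseudo-Anosov representative of $h$ taking $\calU_0$ to $\calU_m$.

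Conversely, if $h$ is pseudo-Anosov then Proposition~\ref{prop:cycle} gives an accepted certificate with $m\in O(\ell(h))$, though $u_0$ may be long. Write $u_m=u_0v$. Then $v\theta$ is a word of length $O(\ell(h))$, and the only requirement on $u_0$ is that it conjugates $v\theta$ to $h$. By Theorem~\ref{thm:tao} we may replace $u_0$ by a word of length $O(\ell(h))$.
\end{proof}

\begin{corollary}
Recognising pseudo-Anosov words is a problem in $\NP$. \qed
\end{corollary}

\section{Conjugacy}
\label{sec:conj}

We now attach to every word a certificate from which conjugacy can be decided. For the reducible case we will need to recognise conjugacy by \emph{pure} mapping classes. These are the elements of the finite-index subgroup $\PMod(S)$ that fixes each marked point.

\subsection{Periodic and pseudo-Anosov mapping classes}

There are finitely many conjugacy classes of periodic elements in $\Mod(S)$ \cite[Chapter~7]{FM}. Fix a representative $r$ of each. A \emph{periodic certificate} for $h$ is a pair $(r,u)$, and is accepted if $uru^{-1}\equiv h$. By Theorem~\ref{thm:tao}, every periodic word has one of linear length.

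For pseudo-Anosovs we use the uniqueness of the flat structure.

\begin{fact}[{\cite[Expos\'e~12]{FLP}}]
\label{fact:unique}
A mapping class conjugating one pseudo-Anosov to another is represented by an affine map between their flat structures, with diagonal derivative. \qed
\end{fact}

\begin{proposition}
\label{prop:pure}
Given accepted periodic or pseudo-Anosov certificates for $g$ and $h$, in polynomial time we can find a pure $f$ with $fgf^{-1}\equiv h$ or decide that there is none. Moreover, if $h$ is pseudo-Anosov then $\langle h\rangle$ has finite index in its centraliser.
\end{proposition}

\begin{proof}
If the certificates are of different kinds then there is no conjugator.

Suppose that they are periodic, say $(r,u)$ and $(r',u')$. There is no conjugator unless $r=r'$. In that case the conjugators are the classes $u'cu^{-1}$ where $c$ centralises $r$. Whether this class is pure depends only on the permutation of $P$ induced by $c$. So it suffices to try a fixed finite list of elements $c$.

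Suppose that they are pseudo-Anosov, with cycles $\calU_i=u_i(\Theta_i)$ for $g$ and $\calU'_j=u'_j(\Theta'_j)$ for $h$. By Fact~\ref{fact:unique}, any conjugator $f$ takes the triangulation $\calV_1$ of $g$ to some triangulation $\calV_w$ of $h$. So by Proposition~\ref{prop:cycle} there are $a,b\in\mathbb{Z}$ such that $h^{-b}fg^a\equiv h^{a-b}f$ has a representative taking some $\calU_i$ to some $\calU'_j$. Hence
\[ f\equiv h^k\,u'_j\,\theta\,u_i^{-1} \]
for some $k\in\mathbb{Z}$ and some symmetry $\theta$ of $\Theta_i=\Theta'_j$. Taking $g=h$ proves the last statement. As $h^{|P|!}$ is pure, we need only try $0\leq k<|P|!$. This leaves polynomially many words to test.
\end{proof}

\subsection{Reducible mapping classes}

Let $C$ be a multicurve, possibly empty, with stabiliser $\Gamma_C\leq\Mod(S)$. Cut $S$ along $C$ and collapse each boundary circle to a new marked point. This gives a union of connected marked surfaces $S_j$, the \emph{pieces}, and everything above applies to each of them. An element $h\in\Gamma_C$ induces a mapping class $\bar h$ of the union. Its \emph{return map} on $S_j$ is the restriction of the least positive power of $\bar h$ that preserves $S_j$.

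The kernel $A$ of $h\mapsto\bar h$ is free abelian on the Dehn twists about the curves of $C$ \cite[Chapter~3]{FM}. Conjugation by $h$ permutes these twists as $h$ permutes the curves. Let $\Gamma_C^0$ be the finite-index normal subgroup of those $h$ for which $\bar h$ fixes every marked point, old or new. Then $A$ is central in $\Gamma_C^0$ and $\Gamma_C^0/A=\prod_j\PMod(S_j)$.

Up to homeomorphism there are finitely many multicurves. Fix a \emph{standard} one of each kind. Fix also $N>0$ such that, for all $C$ and all $h\in\Gamma_C$, the power $h^N$ lies in $\Gamma_C^0$ and induces the identity on each piece whose return map is periodic.

We use two standard facts.

\begin{fact}[\cite{BLM}]
\label{fact:crs}
Among the $h$--invariant multicurves for which every return map is periodic or pseudo-Anosov, there is one, $\sigma(h)$, contained in all the others. No curve that crosses $\sigma(h)$ essentially is fixed by a non-zero power of $h$. \qed
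\end{fact}

\begin{fact}[{\cite{MM}, \cite[Section~1.3 and Lemma~2.1]{BM}}]
\label{fact:retract}
The group $\Gamma_C$ is finitely generated, and there is a map $\rho\colon\Mod(S)\to\Gamma_C$, Lipschitz for the left-invariant word metrics, such that $\rho(ku)=k\rho(u)$ for all $k\in\Gamma_C$. \qed
\end{fact}

The map $\rho$ is subsurface projection of markings to the pieces and annuli of $C$. It is made exactly equivariant by choosing its value at one point of each coset $\Gamma_Cu$.

\begin{lemma}
\label{lem:short}
Every word $h$ is conjugate to some $h'$ for which $C:=\sigma(h')$ is standard and $h'$ has length $O(\ell(h))$ in the generators of $\Gamma_C$.
\end{lemma}

\begin{proof}
Choose $u$ so that $k:=uhu^{-1}$ has $\sigma(k)=C$ standard. The elements $\rho(u)$ and $\rho(uh)=k\rho(u)$ are at distance $O(\ell(h))$ in $\Gamma_C$. Take $h':=\rho(u)^{-1}k\rho(u)$.
\end{proof}

For each curve $c$ of a standard multicurve $C$, fix a curve $c'$ that crosses $c$ essentially and misses the rest of $C$.

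\begin{lemma}
\label{lem:minimal}
Suppose that every return map of $h\in\Gamma_C$ is periodic or pseudo-Anosov. Then $C=\sigma(h)$ if and only if $h^N(c')\neq c'$ for every $c\in C$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:crs} we have $\sigma(h)\subseteq C$, and $h^N(c')\neq c'$ for $c\in\sigma(h)$. If $c\notin\sigma(h)$ then $c$ and $c'$ lie in a single piece for $\sigma(h)$. A power of the return map there fixes $c$, so this map is periodic and $h^N(c')=c'$.
\end{proof}

The next lemma takes the place of twist invariants.

\begin{lemma}
\label{lem:twist}
Suppose that $g,h\in\Gamma_C$ satisfy $\bar g=\bar h$, and that every return map is periodic or pseudo-Anosov. Then $g$ and $h$ are conjugate by an element of $\Gamma_C^0$ if and only if $g^N=h^N$.
\end{lemma}

\begin{proof}
Suppose that $g^N=h^N$. Write $h=ag$ with $a\in A$. We use additive notation in $A$ and write $g_*$ for conjugation by $g$. Then
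\[ h^N=(a+g_*a+\dots+g_*^{N-1}a)\,g^N. \]
So the coefficients of $a$ sum to zero over each $g$--orbit of curves in $C$. Hence $a=b-g_*b$ for some $b\in A$, and $bgb^{-1}=h$.

Conversely, suppose that $h=fgf^{-1}$ with $f\in\Gamma_C^0$. We must show that $f$ commutes with $z:=g^N$, and we know that $\bar f$ commutes with $\bar z$. Up to central factors from $A$, we can write $f=\prod f_j$ and $z=\prod z_j$, where $f_j,z_j\in\Gamma_C^0$ are supported in the $j$th component of $S-C$. So it suffices to show that each commutator $[f_j,z_j]$, which lies in $A$, is trivial.

On its piece, $z_j$ is periodic or pseudo-Anosov. So, using Proposition~\ref{prop:pure} in the second case, there is a pair $(p,q)\neq(0,0)$ with $f_j^p\in z_j^qA$. As $A$ is central,
\[ [f_j,z_j]^p=[f_j^p,z_j]=1 \quad\text{and}\quad [f_j,z_j]^q=[f_j,z_j^q]=1. \]
Since $A$ is torsion-free, $[f_j,z_j]=1$.
\end{proof}

\subsection{Comparing certificates}

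For each standard $C$ fix coset representatives $t$ for $\Gamma_C^0$ in $\Gamma_C$, one of which is the identity. A \emph{full certificate} for a word $h$ consists of:
\begin{itemize}
\item a standard multicurve $C$ and a word $h'$ in the generators of $\Gamma_C$,
\item a word conjugating $h$ to $h'$, and
\item a periodic or pseudo-Anosov certificate for every return map of every $th't^{-1}$.
\end{itemize}
We accept it if the conjugation holds, the listed certificates are accepted, and $h'$ passes the test of Lemma~\ref{lem:minimal}. In that case $C=\sigma(h')$.

These checks take polynomial time. Words of linear length for the return maps come from Section~\ref{sub:model}, and a class fixes $c'$ exactly when it commutes with the Dehn twist about $c'$. Every word has an accepted full certificate of linear length, by Lemma~\ref{lem:short}, Theorem~\ref{thm:tao} and Theorem~\ref{thm:cert}.

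\begin{theorem}
\label{thm:compare}
Given accepted full certificates for $g$ and $h$, we can decide in polynomial time whether $g$ and $h$ are conjugate.
\end{theorem}

\begin{proof}
Replace $g$ and $h$ by $g'$ and $h'$. A conjugator takes $\sigma(g)$ to $\sigma(h)$. So there is none unless these are the same standard multicurve $C$, and then every conjugator lies in $\Gamma_C$. Replacing $g$ by each $tgt^{-1}$ in turn, it suffices to look for a conjugator in $\Gamma_C^0$. There is none unless $\bar g$ and $\bar h$ permute the marked points, and hence the pieces, in the same way. So assume that they do.

Choose one piece $S_j$ from each orbit. A conjugator in $\Gamma_C^0$ would restrict to a pure conjugator between the two return maps on $S_j$. Use Proposition~\ref{prop:pure} to find such a pure conjugator $f_j$ for each chosen piece, stopping if one does not exist.

Define $\bar f:=\bar h^if_j\bar g^{-i}$ on $\bar g^i(S_j)$, for $i\geq0$ less than the size of the orbit. This class fixes every marked point and conjugates $\bar g$ to $\bar h$. By Section~\ref{sub:model} we can compute a word $f\in\Gamma_C^0$ that induces it. Now Lemma~\ref{lem:twist} applies to $fgf^{-1}$ and $h$. So a conjugator in $\Gamma_C^0$ exists if and only if $fg^Nf^{-1}\equiv h^N$.
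\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every word has an accepted full certificate of linear length. From any such certificate we can read off whether the word is pseudo-Anosov: it is exactly when $C$ is empty and the return map has a pseudo-Anosov certificate. From any two we can decide conjugacy, by Theorem~\ref{thm:compare}. So for both problems, full certificates witness both answers.
\end{proof}

\section{Implementation}

We have not implemented these tests. The verifier needs only a finite table depending on $S$ and $X$. The constant in Theorem~\ref{thm:tao} bounds the size of a certificate, but plays no part in checking one. We have not optimised the degree of the running time. Nor do we recover Bell's bound on the preperiod of a splitting sequence, since that step of his proof is no longer needed.

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011), 1--17.

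\bibitem{Baroni} F.~Baroni, \emph{Uniformly polynomial-time classification of surface homeomorphisms}, arXiv:2402.00231.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, second edition, Springer, 2006.

\bibitem{BM} J.~Behrstock and Y.~Minsky, \emph{Dimension and rank for mapping class groups}, Ann. of Math. 167 (2008), 1055--1077.

\bibitem{BellRed} M.~Bell, \emph{Deciding reducibility of mapping classes is in NP}, arXiv:1403.2997.

\bibitem{Bell} M.~Bell, \emph{The pseudo-Anosov and conjugacy problems are in $\NP\cap\coNP$}, arXiv:1410.1358.

\bibitem{BDGGS} M.~Bell, V.~Delecroix, V.~Gadre, R.~Guti\'errez-Romo and S.~Schleimer, \emph{Coding Teichm\"uller flow using veering triangulations}, arXiv:1909.00890.

\bibitem{BW} M.~Bell and R.~Webb, \emph{Polynomial-time algorithms for the curve graph}, arXiv:1609.09392.

\bibitem{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983), 1107--1120.

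\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Gue} F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016), 957--983.

\bibitem{Hatcher} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem{KM} T.~Koberda and J.~Mangahas, \emph{An effective algebraic detection of the Nielsen--Thurston classification of mapping classes}, arXiv:1312.6141.

\bibitem{LP} M.~Lackenby and J.~Purcell, \emph{The triangulation complexity of fibred 3-manifolds}, arXiv:1910.10914.

\bibitem{MSTY} D.~Margalit, B.~Strenner, S.~Taylor and S.~\"O.~Yurtta\c{s}, \emph{Quadratic-time computations for pseudo-Anosov mapping classes}, arXiv:2408.07596.

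\bibitem{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{MMS} H.~Masur, L.~Mosher and S.~Schleimer, \emph{On train track splitting sequences}, Duke Math. J. 161 (2012), 1613--1656.

\bibitem{MT} Y.~Minsky and S.~Taylor, \emph{Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017), 1450--1496.

\bibitem{Mosher} L.~Mosher, \emph{Mapping class groups are automatic}, Ann. of Math. 142 (1995), 303--384.

\bibitem{Tao} J.~Tao, \emph{Linearly bounded conjugator property for mapping class groups}, Geom. Funct. Anal. 23 (2013), 415--466.

\end{thebibliography}

\end{document}
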